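\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Distinct Partial Sums with Repeated Terms: Buratti's Conjecture for Lists without a Dominant Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and let $L$ be a list of $p-1$ nonzero elements of $\Z_p$, with repetition allowed. Buratti conjectured that the terms of $L$ can be ordered and given signs so that the partial sums $s_0=0,s_1,\ldots,s_{p-1}$ are distinct. Equivalently, every list of $p-1$ edge-lengths is realized by a Hamiltonian path of the complete graph on $\Z_p$. We prove the conjecture for every list in which no length occurs more than $p/(\log p)^C$ times, where $C$ is an absolute constant. Nothing is assumed about which lengths occur. It follows that the conjecture holds for almost all lists. The proof combines absorption with a way of correcting fractional matchings that works in Cayley graphs of $\Z_p$ of large diameter.
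\end{abstract}

\section{Introduction}\label{sec:intro}

Several constructions in design theory require a given collection of group elements to be used as the steps of a walk that never returns to a point. The {\em partial sums} of a sequence $(a_1,\ldots,a_k)$ in $\Z_n$ are $s_0=0$ and $s_j=a_1+\cdots+a_j$. When the steps are all different, the basic question is the following.

\begin{conj}\label{conj:alspach}{\rm (Alspach, see \cite{BH})}
Every subset of $\Z_n\setminus\{0\}$ with nonzero sum has an ordering whose partial sums are distinct.
\end{conj}

For prime $n$, Hicks, Ollis and Schmitt \cite{HOS} proved this for sets of size at most $10$ and at least $n-3$. There has since been rapid progress. Pham and Sauermann \cite{PS}, together with \cite{BBKMM,BK,MuP}, settled the closely related conjecture of Graham for all large primes. Kuang and Wang \cite{KW} and Nguyen, Tran and Vu \cite{NTV} have treated all sufficiently large subsets of finite abelian groups.

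Much less is known when steps may be repeated. The {\em length} of an edge $\{x,y\}$ of the complete graph on $\Z_p$ is the integer $b\in[1,(p-1)/2]$ with $y-x=\pm b$. A list of lengths is {\em realizable} if it is the multiset of edge-lengths of a Hamiltonian path. This says that its terms can be ordered and signed so that the partial sums run through $\Z_p$.

\begin{conj}\label{conj:buratti}{\rm (Buratti, see \cite{HR})}
If $p$ is an odd prime, then every list of $p-1$ lengths is realizable.
\end{conj}

Dinitz and Janiszewski \cite{DJ} and Horak and Rosa \cite{HR} proved Conjecture~\ref{conj:buratti} for lists with two distinct lengths, and the latter authors proposed an extension to composite orders. Horak and Rosa also dealt with lists in which every length other than $1$ occurs at most twice, and with lists that contain sufficiently many 1s. Various underlying sets of size three or four are covered in \cite{AO,CDF,PP}. Ollis, Pasotti, Pellegrini and Schmitt \cite{OPPS} realized the lists on $\{1,\ldots,m\}$ whose multiplicities are positive and non-increasing. McKay and Peters \cite{MP} checked all orders up to $37$ by computer. The infinite families here come from explicit constructions, which rely on special features of the lengths or their multiplicities.

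Our contribution is to dispense with such features as soon as no length is very common. Fix a large absolute constant $C$ and call a list of $p-1$ lengths {\em spread} if no length occurs more than $p/(\log p)^C$ times. We prove that {\em every spread list is realizable} (Theorem~\ref{th:main}).

Two obstacles distinguish this from Conjecture~\ref{conj:alspach}. The path must cover every vertex, and the available edges may form a very sparse graph. For example, the lengths may be the first $k$ odd numbers, where $k$ is a power of $\log p$. The graph then has diameter of order $p/k$ and is locally bipartite. A nearly spanning path may leave too many even vertices uncovered in one place and too many odd ones far away, and no local change can repair this. The absorption arguments of \cite{BBKMM,MuP} for dense Cayley graphs do not face this difficulty. We control the imbalance by treating it as a flow. A second difficulty is that, in a sparse Cayley graph, local changes may be unable to alter the parity of the number of edges of a given length. We avoid it by making most of the path the union of a matching $M$ and its negative $-M$.

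Section~\ref{sec:frac} develops the flow estimates. Section~\ref{sec:many} uses them, with the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, to realize spread lists with many distinct lengths. Section~\ref{sec:few} treats the remaining spread lists, which is the harder case, and deduces the main theorem. Section~\ref{sec:conclude} shows that almost all lists are realizable and describes what is left open.

\section{The fractional approach}\label{sec:frac}

Write $G=\Z_p$, $\ell=\log p$ and $\theta=\ell^{-C/2}$. A {\em parameter} is, up to a constant factor, a fixed power of $\ell$. All parameters are chosen before $C$, so $\theta$ is smaller than any expression in them that we meet. A spread list exists only if $p\geq\ell^C$, so $p$ is large. Implied constants are absolute, and we round parameters to integers of the required parity without comment.

{\em With high probability} (whp) means with failure probability $O(p^{-10})$; we freely take union bounds over up to $p^5$ such events. We use three standard estimates (see \cite{F,McD}).
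\begin{itemize}
\item A sum of independent variables in $[0,a]$ with mean at most $t$ is whp within $O(\sqrt{at\ell}+a\ell)$ of its mean.
\item If variables in $[0,a]$ are exposed one at a time and their conditional expectations always sum to at most $t$, then whp their sum is $O(t+a\ell)$.
\item A function of independent variables that changes by at most $c_i$ when the $i$th is changed is whp within $O((\ell\sum c_i^2)^{1/2})$ of its mean.
\end{itemize}
We also need three results on graphs and hypergraphs.

\begin{thm}\label{th:karger}{\rm (Karger and Stein \cite{KS})}
If every cut of a weighted graph on $n$ vertices has weight at least $c>0$, then for each integer $j\geq1$ at most $n^{2j}$ cuts have weight at most $jc$.
\end{thm}

\begin{thm}\label{th:edmonds}{\rm (Edmonds \cite{E})}
A graph has a perfect matching if its edges have nonnegative weights that total $1$ at each vertex and at least $1$ on the edges leaving each set of odd size.
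\end{thm}

\begin{thm}\label{th:egj}{\rm (Ehard, Glock and Joos \cite{EGJ}, special case)}
There is $\varepsilon>0$ such that the following holds for large $\Delta$. A $3$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\sqrt\Delta$ and $m$ edges, where $\Delta^{3/2}\leq m\leq\exp(\Delta^{\varepsilon^2})$, has a matching of size at least $(1-\Delta^{-\varepsilon})m/\Delta$.
\end{thm}

Let $\mu$ be a symmetric probability measure on $G\setminus\{0\}$ with all values at most $\theta$, and let $S$ be the set of lengths in its support. In this section an {\em edge} is a pair $\{x,x+b\}$ with $b\in S$. A {\em weighting} $w$ gives it a real weight $w(x,b)$, and $\partial w(y)$ is the total weight at the vertex $y$. Convolution acts on the variable $x$ and commutes with $\partial$. We identify a multiset of edges with its indicator weighting. We also write $\mu$ for the weighting that gives each edge of length $b$ weight $\mu(b)$, so that $\partial\mu=1$, and $\mu_U$ for its restriction to the edges inside $U\subseteq G$.

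The {\em load} of a multiset $X$ of vertices is $\max_x(\mu*1_X)(x)$. Note that $|X|$ is at most $p$ times the load. Let $\rho\leq1$ be a parameter. A set $U$ is {\em $\rho$-rich} if $\rho/2\leq\mu*1_U\leq2\rho$ and
$$\mu\{s: y_1+s,\ y_2+s,\ y_3+s\in U\}\geq\rho^3/2\qquad\mbox{for all }y_1,y_2,y_3\in G.$$

For real functions $h$ and $e$, put
$$E_U(h)=\sum_{xy}\mu_U(xy)\,|h(x)+h(y)|,\qquad \|e\|_*=\sup_{h\neq0}\frac{|\sum_x e(x)h(x)|}{E_G(h)}.$$
As $p$ is odd, $E_G(h)>0$ for $h\neq0$. Since $\sum_y h(y)\partial w(y)=\sum_{xy}w(xy)(h(x)+h(y))$, we have
\begin{equation}\label{eq:flow}
|w|\leq c\mu\quad\Longrightarrow\quad\|\partial w\|_*\leq c.
\end{equation}

It is convenient to pass to the double cover. Its vertex set is the group $\hat G=G\times\Z_2$, and its steps are the elements $(s,1)$, with weight $\mu(s)$. Write $\hat U=U\times\Z_2$, and let $D_U(F)=\sum\mu(xy)|F(x)-F(y)|$, summed over the edges inside $\hat U$. Two facts link this to $E_U$.
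\begin{itemize}
\item If $F(x,i)=(-1)^ih(x)$, then $D_U(F)=2E_U(h)$.
\item If $h$ takes values in $\{0,\pm1\}$, then $E_U(h)=D_U(1_X)$, where $X=\{(x,i):h(x)=(-1)^i\}$.
\end{itemize}
Any $h$ equals $\int_0^\infty h_t\,dt$, where $h_t=1_{h>t}-1_{h<-t}$, and then $E_U(h)=\int_0^\infty E_U(h_t)\,dt$. So a bound for a linear form in terms of $E_U$ need only be checked on functions with values in $\{0,\pm1\}$.

\begin{lem}\label{lem:extend}
Let $U$ be $\rho$-rich and let $F:\hat U\to\R$. Extend $F$ to $\hat G$ by letting $F(x)$, for $x\notin\hat U$, be the $\mu$-weighted average of $F$ over the neighbors of $x$ in $\hat U$. Then $D_G(F)\leq88\rho^{-9}D_U(F)$.
\end{lem}

\begin{proof}
Put $\kappa=\rho^3/2$ and let $s,s',s''$ be independent random steps. Let $\delta(x,y)=|F(x)-F(y)|$ if $x,y\in\hat U$, and $\delta(x,y)=0$ otherwise. Then $\sum_x\Ex\,\delta(x,x+s)=2D_U(F)$.

Fix $x,s,s'$ with $x+s,x+s'\in\hat U$. With probability at least $\kappa$ over $s''$, the walk
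$$x+s,\quad x+s+s'',\quad x+s'',\quad x+s'+s'',\quad x+s'$$
lies in $\hat U$. So $\kappa\,\delta(x+s,x+s')$ is at most the expected sum of $\delta$ over these four edges. Summing gives $\sum_x\Ex\,\delta(x+s,x+s')\leq8\kappa^{-1}D_U(F)$.

Let $A(x)=\Ex[1_{\hat U}(x+s)|F(x)-F(x+s)|]$. This equals $\Ex\,\delta(x,x+s)$ if $x\in\hat U$, and is at most $\kappa^{-1}\Ex\,\delta(x+s,x+s')$ otherwise. Hence $\sum_xA(x)\leq10\kappa^{-2}D_U(F)$. For any edge $xy$, both $x+s$ and $y+s$ lie in $\hat U$ with probability at least $\kappa$, so
$$\kappa|F(x)-F(y)|\leq A(x)+A(y)+\Ex\,\delta(x+s,y+s).$$
Summing with weights $\mu(xy)$ gives $\kappa D_G(F)\leq11\kappa^{-2}D_U(F)$.
\end{proof}

The extension gives a converse to (\ref{eq:flow}) inside any rich set.

\begin{lem}\label{lem:correct}
If $U$ is $\rho$-rich and $e$ is supported on $U$, then $e=\partial w$ for some weighting $w$ with $|w|\leq88\rho^{-9}\|e\|_*\,\mu_U$.
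\end{lem}

\begin{proof}
The compact convex set $\{\partial w:|w|\leq c\mu_U\}\subseteq\R^U$ has support function $h\mapsto cE_U(h)$. So it contains $e$ if $|\sum eh|\leq cE_U(h)$ for all $h:U\to\R$. Lemma~\ref{lem:extend}, applied to $(-1)^ih(x)$, extends $h$ to $G$ with $E_G(h)\leq88\rho^{-9}E_U(h)$. Now use the definition of $\|e\|_*$.
\end{proof}

The next proof uses the subadditivity argument of Erd\H{o}s and Heilbronn \cite{EH}.

\begin{lem}\label{lem:cut}
If $U$ is $\rho$-rich and $X\subseteq\hat U$, then $D_U(1_X)\geq(\rho/4)\min(|X|,|\hat U\setminus X|,\ell)$.
\end{lem}

\begin{proof}
Assume $|X|\leq|\hat U\setminus X|$. If $|X|\leq\rho/(4\theta)$, then each vertex of $X$ sends weight at least $\rho/4$ to $\hat U\setminus X$. So suppose that $|X|>\rho/(4\theta)$ and $D_U(1_X)<\ell$, and put $K=88\rho^{-9}\ell$. Extend $1_X$ by Lemma~\ref{lem:extend}. Some level set $A$ of the extension has $A\cap\hat U=X$ and $D_G(1_A)\leq K$. Replacing $A$ by its complement if necessary, $a=|A|$ lies between $\rho/(4\theta)$ and $p$.

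The function $\phi(z)=|A\triangle(A+z)|$ is subadditive, and its mean over a random step is at most $2K$. So the set $T$ of steps with $\phi\leq4K$ has size at least $1/(2\theta)$. Let $j=\lceil a/(|T|-1)\rceil$. The sumsets $jT$ and $(j+1)T$ lie in different cosets of $G$, and each has at least $a$ elements by the Cauchy--Davenport theorem. Since $\sum_z|A\cap(A+z)|=a^2$, one of these elements has $\phi(z)\geq a$. Thus $a\leq4K(j+1)$. This is impossible, as $a$ and $|T|$ are both far larger than $K$.
\end{proof}

To bound $\|e\|_*$ we smooth $e$ with a random walk. The following estimate is proved by Hal\'asz's method; compare \cite[Theorem 1.2]{PS}.

\begin{lem}\label{lem:walk}
If $P$ is the uniform measure on a set of $k\geq2$ elements of $G$ and $N\geq2$, then $P^{*N}(z)=1/p+O(1/(k\sqrt N))$ for all $z$.
\end{lem}

\begin{proof}
Let $d(\xi)=(1-|\hat P(\xi)|^2)^{1/2}$. For independent $X,X'$ with law $P$ we have $2d(\xi)^2=\Ex|e^{2\pi i\xi(X-X')/p}-1|^2$, so $d$ is subadditive. Put $B_t=\{\xi:d(\xi)\leq t\}$. Parseval's identity gives $\sum|\hat P|^2=p/k$, so $|B_{1/2}|\leq4p/(3k)<p$. For $t\leq1/2$, the $\lfloor1/(2t)\rfloor$-fold sumset of $B_t$ lies in $B_{1/2}$. The Cauchy--Davenport theorem then gives $|B_t|-1\leq6tp/k$. Hence
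$$\sum_{\xi\neq0}|\hat P(\xi)|^N\leq\sum_{\xi\in B_{1/2}\setminus\{0\}}e^{-Nd(\xi)^2/2}+(3/4)^{(N-2)/2}\,\frac pk=O\Big(\frac p{k\sqrt N}\Big),$$
and Fourier inversion completes the proof.
\end{proof}

\begin{lem}\label{lem:smooth}
Let $T\subseteq S$ satisfy $|T|\mu(b)\geq\tau$ for all $b\in T$. Let $P$ be uniform on $\pm T$, let $N\geq2$ be even, and put $\nu=\mu*\mu*P^{*N}$. Then, for every function $e$:
\begin{itemize}
\item[(a)] $\nu(z)=1/p+O(1/(|T|\sqrt N))$ for all $z$;
\item[(b)] $\|e-\nu*e\|_*\leq5(N/\tau)\|e\|_\infty$;
\item[(c)] $\|\nu\|_*\leq4/\ell$;
\item[(d)] if $|T|\sqrt N/p$ exceeds a suitable constant, then $\|e\|_*=O(N/\tau)\|e\|_\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:walk}. If $z$ is a sum of an even number of steps, then $h(x)-h(x+z)$ is an alternating sum of the terms $h(y)+h(y')$ over the edges $yy'$ of the corresponding walk. Sum over $x$ and average over the walk. Each $\mu$-step contributes at most $2E_G(h)$ and each $P$-step at most $E_G(h)/\tau$. This proves (b).

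For (c), let $h$ take values in $\{0,\pm1\}$ and have support of size $n$. Then $E_G(h)\geq\min(n,\ell)/4$ by Lemma~\ref{lem:cut}, while $|\sum\nu h|\leq\min(\theta n,1)$.

In (d) we have $\sum_z|\nu(z)-1/p|\leq1/2$, so convolution with $\nu$ at least halves the supremum norm of a function with mean zero. Such a function is the sum of the series $\sum_{j\geq0}(\nu^{*j}*e-\nu^{*(j+1)}*e)$, and (b) applies to each term. Constant functions are covered by (\ref{eq:flow}).
\end{proof}

A {\em fractional perfect matching} of $V$ is a nonnegative weighting $w$ of the edges inside $V$ with $\partial w=1_V$.

\begin{lem}\label{lem:fpm}
Let $X$ have load at most $1/\ell$, put $V=G\setminus X$, and suppose $\|1_V-\partial\mu_V\|_*\leq10^{-4}$. Let $t_b=(1\pm1/20)\mu(b)p$ for $b\in S$, with $\sum t_b=|V|/2$. Then $V$ has a fractional perfect matching $w\leq2\mu$ in which the edges of length $b$ have total weight $t_b$.
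\end{lem}

\begin{proof}
The set $V$ is $1$-rich, so Lemma~\ref{lem:correct} gives a fractional perfect matching $(1\pm1/100)\mu_V$. Let its total in length $b$ be $t_b-\delta_b$. Then $|\delta_b|\leq\mu(b)p/10$ and $\sum\delta_b=0$. Let $\Delta$ be the sum of the positive $\delta_b$.

Whenever $\delta_b>0>\delta_{b'}$, move weight $\delta_b|\delta_{b'}|/\Delta$ from length $b'$ to length $b$, as follows. There are at least $p/2$ parallelograms $x+\{0,b,b',b+b'\}$ inside $V$. On each, lower the two sides of length $b'$ and raise the two sides of length $b$, all by the same amount. This preserves $\partial w$. In total, an edge of length $b$ changes by at most $2|\delta_b|/p\leq\mu(b)/5$.
\end{proof}

The last lemma of this section finds an exact matching in a sparse random subgraph, which will let us bound how often each length is used. Cut counting is applied to matchings in a similar way in \cite{GKK}.

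\begin{lem}\label{lem:sample}
Let $U$ be $\rho$-rich and let $\mu_U/(2\rho)\leq w\leq2\mu_U/\rho$. Form a graph $H$ on $U$ by keeping each edge independently with probability $\ell^2w$. Then whp $H$ is connected. If $\partial w=1_U$ and $|U|$ is even, then whp $H$ has a perfect matching.
\end{lem}

\begin{proof}
Put $w_H=\ell^{-2}1_H$. By Lemma~\ref{lem:cut}, every cut of $\hat U$ has $w$-weight at least $1/8$. Suppose coefficients $c(xy)\in[-2,2]$ satisfy $\sum w|c|\leq Q$, where $Q\geq1/8$. Then $|\sum(w_H-w)c|\leq Q/10$, except with probability $2\exp(-\Omega(Q\ell^2))$.

By Theorem~\ref{th:karger} we may take a union bound over the cuts of $\hat U$. So whp the $w_H$-weight of every cut of $U$ is at least $9/10$ of its $w$-weight, and $H$ is connected. Likewise, for every $h:U\to\{0,\pm1\}$,
$$\Big|\sum(w_H-w)(xy)\,(h(x)+h(y))\Big|\leq\frac1{10}\sum w(xy)|h(x)+h(y)|\leq\frac19\sum w_H(xy)|h(x)+h(y)|.$$
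The same then holds for all real $h$.

Suppose $\partial w=1_U$. The duality in the proof of Lemma~\ref{lem:correct} gives $w'=(1\pm1/9)w_H$ with $\partial w'=1_U$. A cut with at least three vertices on each side has $w$-weight at least $2$. Indeed, if one side has at most $20$ vertices this holds because $w\leq2\theta/\rho$, and otherwise it follows from Lemma~\ref{lem:cut}. So such a cut has $w'$-weight at least $8/5$, and Theorem~\ref{th:edmonds} applies.
\end{proof}

\section{Lists with many lengths}\label{sec:many}

Put $\lambda=\ell^{5500}$. When at least $p/\lambda$ different lengths occur, any two vertices can be joined by a short path.

\begin{lem}\label{lem:connect}
Let $\delta\leq1/\ell$ be a parameter, $T$ a set of at least $\delta p$ lengths, and $\delta^{-3}\leq n\leq2\delta^{-3}$. Let $Z$ be either $G$ or a random set containing each element independently with probability $\delta$. Then whp the following holds for all $x\neq y$ and every way of forbidding at most $\delta^{10}p$ vertices and $\delta^{10}p$ lengths.

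There is a random path from $x$ to $y$ with $n$ edges, whose lengths are distinct allowed members of $T$ and whose interior vertices are allowed members of $Z$. Each vertex is in its interior with probability $O(\delta^{-7}/p)$. If $Z=G$, the same is true for paths with steps $c_1,c_1,\ldots,c_n,c_n$, where the $c_i$ have distinct allowed lengths in $T$.
\end{lem}

\begin{proof}
Let $P$ be the transition matrix of a uniform step from $\pm T$. Let $D$ be the diagonal matrix with entries $1_Z/\delta$, or the identity if $Z=G$. Whp the rows of $PD$ sum to $1\pm p^{-1/3}$ and the entries of $PDP-P^2$ have absolute value at most $p^{-4/3}$. By induction, $(PD)^{n-1}P$ and $P^n$ differ by at most $2np^{-4/3}$ in each entry.

Start at $x$. Take $n-1$ steps, each uniform among the members of $\pm T$ that lead into $Z$, and then one uniform step from $\pm T$. By the above and Lemma~\ref{lem:walk}, the walk ends at $y$ with probability at least $1/(2p)$. Given the past, each step takes any one value with probability at most $q=1/(\delta^2p)$.

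At each of the first $n-1$ steps, $O(\delta^{10}p)$ values produce a forbidden or repeated length or vertex, where $y$ counts as forbidden. If the walk is to end at $y$, then step $n-1$ determines step $n$, so a further $O(\delta^{10}p)$ values of step $n-1$ account for any fault in step $n$. The probability of reaching $y$ with a fault is therefore $O(n\delta^{10}pq^2)=o(1/p)$.

Condition on reaching $y$ without a fault. A given vertex is then in the interior with probability $O(nq^2p)=O(\delta^{-7}/p)$. The argument for doubled steps is the same, with Lemma~\ref{lem:walk} applied to $\{\pm2c:c\in T\}$.
\end{proof}

We use a two-sided form of Montgomery's robustly matchable graphs \cite{Mo}.

\begin{lem}\label{lem:template}
Let $|A|=|B|=n$ with $\sqrt p\leq n\leq p$, and let $A_0\subseteq A$ and $B_0\subseteq B$ have size at most $n/10$. There is a bipartite graph between $A$ and $B$ with $O(\ell^2n)$ edges that has a perfect matching after the deletion of any two subsets of $A_0$ and $B_0$ of equal size.
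\end{lem}

\begin{proof}
Include each pair with probability $\ell^2/n$. A set of $j\leq0.6n$ vertices on one side has at most $j$ neighbors outside $A_0\cup B_0$ with probability at most $n^j\exp(-0.3\ell^2j)$. So whp there is no such nonempty set. Suppose Hall's condition fails after a deletion that leaves $n'$ vertices on each side. Then there are nonempty sets on opposite sides, of total size $n'+1$, with no edge between them. The smaller of the two gives a contradiction.
\end{proof}

\begin{thm}\label{th:many}
A spread list with at least $p/\lambda$ distinct lengths is realizable.
\end{thm}

\begin{proof}
Put $\delta=1/(3\lambda)$, $\sigma=\lambda^{-20}$ and $\gamma=\sigma^{20}$. Choose random sets of vertices $Z\subseteq A$ with densities $\sigma$ and $20\sigma$. Among the lengths of the list choose disjoint sets $T_1,T_2,B$ with $|T_1|,|T_2|\geq\delta p$ and $|B|=|A|$. We regard their members as single terms of the list. Take $B_0\subseteq B$ of size $\lceil\sigma p\rceil$.

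Whp $Z$ and $B_0$ satisfy Lemma~\ref{lem:connect} with parameter $\sigma$, and every length occurs on at least $\sigma^2p/2$ edges inside $Z$. Let $\mathcal T$ be the graph of Lemma~\ref{lem:template}, with $A_0=Z$.

\medskip\noindent{\em The absorbing path.}
For each edge $(u,b)$ of $\mathcal T$ we build a path that can take in the vertex $u$ and the term $b$ together. It is a variant of the odd-cycle absorber in \cite{Mo}. Let $n$ be odd and slightly larger than $\delta^{-3}+1$. Choose a cycle $u,v_1,\ldots,v_{2n}$ whose steps are
$$c_1,\ c_1,\ b,\ c_2,\ c_2,\ \ldots,\ c_n,\ c_n.$$
Here $c_1\in\pm T_1$ is uniform subject to its length and $v_1,v_2,v_3$ being new, and the remaining steps come from Lemma~\ref{lem:connect}. Use the lemma again to join $v_{2i}$ to $v_{2i+3}$ for $1\leq i<n$, with indices modulo $2n$.

To these $n-1$ connecting paths we may add either of the sets
$$\{v_1v_2,\ v_3v_4,\ \ldots,\ v_{2n-1}v_{2n}\}\qquad\mbox{or}\qquad\{uv_1,\ v_2v_3,\ \ldots,\ v_{2n-2}v_{2n-1},\ v_{2n}u\}.$$
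Since $n$ is odd, each choice gives a single path from $v_3$ to $v_{2n}$. The second uses the same vertices and lengths as the first, together with $u$ and $b$. Make the first choice everywhere, and link the resulting paths into one path $P_0$ by Lemma~\ref{lem:connect}.

Throughout, we use new lengths from $T_1$ and new vertices outside $A$. This is possible because $O(\sigma\lambda^7p)\leq\delta^{10}p$ of each are needed. Let $L'$ be the list left after removing $B$ and the lengths of $P_0$. Let $m_b$ be its multiplicities and put $\mu(\pm b)=m_b/(2|L'|)$. This is at most twice the corresponding measure for the whole list, which was fixed in advance. We made $O(\sigma\lambda^4p)$ random choices, each using a given vertex with probability $O(\lambda^7/p)$. So whp $X=A\cup V(P_0)$ has load $O(\sigma\lambda^{11})$.

\medskip\noindent{\em Covering the other vertices.}
Let $V=G\setminus X$, so that $|V|=|L'|$. The function $e=1_V-\partial\mu_V=1_V\cdot(\mu*1_X)$ is $O(\sigma\lambda^{11})$ everywhere. Lemma~\ref{lem:smooth}(d), with $T=T_2$, $\tau=1/(6\lambda)$ and $N=\lambda^3$, gives $\|e\|_*=O(\lambda^{-5})$. By Lemma~\ref{lem:fpm}, $V$ has a fractional perfect matching $w\leq2\mu$ with totals $m_b/2$.

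Give the vertices of $V$ independent uniform levels in $\{1,\ldots,r\}$, where $r=1/\gamma$. Form a hypergraph whose vertices are the terms of $L'$ and two copies $x^+,x^-$ of each $x\in V$. Whenever $y$ is one level above $x$ and $j$ is a term equal to the length $b$ of $xy$, include $\{x^+,y^-,j\}$ with weight $rw(xy)/m_b$. Whp the weight at each vertex is at most $1+\gamma$, and the total weight is at least $(1-2\gamma)|V|$. The weight at each pair is $O(r\theta)$.

Keep each hyperedge with probability $\Delta$ times its weight, where $\Delta$ is a sufficiently large parameter. Whp the degrees are at most $(1+2\gamma)\Delta$, the codegrees are $O(\ell)$, and at least $(1-3\gamma)\Delta|V|$ hyperedges remain. Theorem~\ref{th:egj} gives a matching of size $(1-O(\gamma))|V|$. Levels increase along its edges $xy$, so it yields a partition of $V$ into $O(\gamma p)$ paths, possibly trivial, that use all but $O(\gamma p)$ terms of $L'$.

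\medskip\noindent{\em Absorption.}
Place the unused terms of $L'$ on disjoint edges inside $Z$. Join these edges, the paths in $V$ and $P_0$ into one path, using Lemma~\ref{lem:connect} with interior vertices in $Z$ and lengths in $B_0$. This needs only $O(\gamma\sigma^{-3}p)$ vertices and lengths.

The path now misses equally many vertices and terms, all in $A$ and $B$ respectively. They include all of $A\setminus Z$ and $B\setminus B_0$, so $\mathcal T$ has a perfect matching between them. Making the second choice for each edge of this matching completes the realization.
\end{proof}

\section{Lists with few lengths}\label{sec:few}

Now let $L$ be a spread list with fewer than $p/\lambda$ distinct lengths. Put
$$\eta=\ell^{-100},\qquad\rho=\ell^{-110},\qquad\beta=\rho^{10},\qquad\alpha=\beta^{10},$$
so that $\lambda=\beta^{-5}$.

Sort the lengths into at most $2\ell$ classes according to the value of $j$ for which the multiplicity lies in $[2^j,2^{j+1})$. Discard each class with $2^j<\beta^{-4}$ or with fewer than $\rho p$ terms. Also discard one copy of each remaining length of odd multiplicity. Call the discarded terms {\em rare}. There are at most $\eta p$ of them, and their number is even.

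The other terms form the {\em core}. Let $S$ be its set of lengths, $m_b$ its multiplicities and $m$ its size, and put $\mu(\pm b)=m_b/(2m)$. Each $m_b$ is even and at least $\beta^{-4}$. Each surviving class $T$ has $|T|\mu(b)\geq\rho/4$ for $b\in T$. The class $S_0$ with the most core terms has $|S_0|\mu(b)\geq1/(8\ell)$ for $b\in S_0$. So the uniform measure $\mu_0$ on $\pm S_0$ satisfies $\mu_0\leq4\ell\mu\leq\theta$. Loads always refer to $\mu$.

Let $\nu_1$ be the measure of Lemma~\ref{lem:smooth} for $S_0$ with $N=\ell^{40}$. Let $\nu_2$ be the measure for the surviving class of smallest $j$, with $N=\beta^{-8}$. Then
\begin{equation}\label{eq:nu}
\|\nu_1\|_\infty\leq\ell^{-18}\mu(b)\quad(b\in S_0),\qquad\quad\|\nu_2\|_\infty\leq\beta^3\mu(b)\quad(b\in S).
\end{equation}
Both are symmetric and have $\mu$ as a convolution factor, so $\nu_i*1_X$ is at most the load of $X$.

Our first tool rounds a fractional matching. The idea of choosing random color classes in independent pieces is taken from \cite{AY,EGJ}.

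\begin{lem}\label{lem:round}
Let $V\subseteq G\setminus\{0\}$. Let $w\geq0$ be a weighting of the edges inside $V$ with $w\leq\mu/\alpha$, $(\mu*w)(x,b)\leq2\mu(b)$ for all $x,b$, and $\partial w=1\pm\alpha$ on $V$. Then there is a matching $M$ in the support of $w$ such that:
\begin{itemize}
\item[(a)] $V\setminus V(M)$ has load $O(\alpha)$;
\item[(b)] $\nu_2*(M-w)=O(\beta)\mu$, and $\nu_1*(M-w)=O(\ell^{-8})\mu$ on the lengths in $S_0$;
\item[(c)] the multigraph $M\cup(-M)$ has no cycle.
\end{itemize}
\end{lem}

\begin{proof}
Put $r=\alpha^{-6}$ and $D=\alpha^{-3}$. Independently for each pair $\{x,-x\}$, give $x$ a uniform type $(i,\pm)$, where $1\leq i\leq r$ is its {\em level}, and give $-x$ the same level and the opposite sign. For $i<r$, {\em layer} $i$ consists of the edges between types $(i,+)$ and $(i+1,-)$. Let $w'=2rw$ on these edges and $w'=0$ elsewhere. Any matching in the layers satisfies (c), since levels are strictly monotone along paths of $M\cup(-M)$.

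Call the types $(1,-)$ and $(r,+)$ {\em extreme}. A {\em test} is one of the linear forms $w\mapsto(\nu_i*w)(x,b)$ in (b). For such a test write $\kappa=\|\nu_i\|_\infty/\mu(b)$. As $\mu$ and $\nu_i$ are at most $\theta$, bounded differences show that whp:
\begin{itemize}
\item $\partial w'=1\pm2\alpha$ at the non-extreme vertices of $V$;
\item each level has load at most $2/r$;
\item the value of each test on each layer of $w'$ is $1/r$ times its value on $w$, up to an error $\alpha\mu(b)/r$.
\end{itemize}

Form $H$ by keeping each edge with probability $Dw'$. Whp the non-extreme vertices have degree $(1\pm3\alpha)D$. Also, each test takes a value at most $a=O(D/r+\ell\kappa)\mu(b)$ on each layer of $H$, and its values on $H/D$ and $w$ differ by $O(\alpha+\ell\sqrt\kappa)\mu(b)$.

By K\"onig's theorem each layer of $H$ splits into $\lfloor(1+3\alpha)D\rfloor$ matchings. Choose one uniformly and independently in each layer, and let $M$ be their union. A test on $M$ is a sum of independent variables in $[0,a]$. So whp it differs from its value on $w$ by $O(\alpha+\ell\sqrt\kappa)\mu(b)$, and (b) follows from (\ref{eq:nu}). A non-extreme vertex is uncovered with probability $O(\alpha)$, and each layer contributes $O(1/r)$ to the load of the uncovered set. This gives (a).
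\end{proof}

Call a multiset $\Gamma$ of edges with lengths in $S_0$ {\em sparse} if its multiset of endvertices has load $O(\ell^{-60})$ and $\nu_1*\Gamma=O(\ell^{-5})\mu$. Summing over $x$ shows that $\Gamma$ then has $O(\ell^{-5})m_b$ edges of length $b$. Negatives and bounded unions of sparse multisets are sparse.

\begin{lem}\label{lem:shift}
Let $(Q_i)$ be a family of paths with one or two edges, whose edges together form a sparse multiset. Let $X=-X$ have load $O(\ell^{-60})$. There are $t_i\in\pm S_0$ such that:
\begin{itemize}
\item[(a)] the sets $Q_i+t_i$ and $-(Q_i+t_i)$ are all disjoint from each other and from $X$;
\item[(b)] the edges of the $Q_i+t_i$ and the edges $\{x,x+t_i\}$, for $x\in Q_i$, form a sparse multiset;
\item[(c)] within a prescribed set of $O(\rho p)$ indices, $t_i=\pm b$ for only $O(\rho\ell)m_b$ of them, for each $b$.
\end{itemize}
\end{lem}

\begin{proof}
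Choose the $t_i$ in turn from $\mu_0$, conditioned on (a) holding so far. Stop if the union of $X$ and the sets already placed ever has load above $\ell^{-50}$. Until then the conditioning event has probability at least $1/2$, so each $t_i$ has conditional law at most $2\mu_0$.

Translation by a random element does not increase the maximum of $\mu*1_Y$ or of $\nu_1*\Gamma$ in expectation. Hence the conditional expectations sum to $O(\ell^{-60})$ for each value in the load, and to $O(\ell^{-5})\mu(b)$ for each value of $\nu_1$ convolved with the translated edges. For the edges $\{x,x+t_i\}$ the latter sum is $O(\ell^{-60})\mu_0(b)$. For the count in (c) it is $O(\rho p\mu_0(b))$. Single choices contribute $O(\theta)$, $O(\ell^{-18})\mu(b)$ and $1$ to these three kinds of quantity. So whp the process does not stop, and (b) and (c) hold.
\end{proof}

We use two moves, which are related to the insertion operations of \cite{OPPS}. Let $e=\{x,x+a\}$ be an edge. A {\em host} for $e$ is an edge $e+t$ disjoint from it, and $t$ is the {\em offset}. Suppose the host lies on a cycle.
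\begin{itemize}
\item If the ends of $e$ are not yet covered, we {\em hang} $e$ by replacing the host with the path $x+t,\ x,\ x+a,\ x+a+t$. This adds two edges of length $|t|$ and changes no other count.
\item If $e$ lies on another cycle, we {\em merge} the two cycles by replacing $e$ and its host with $\{x,x+t\}$ and $\{x+a,x+a+t\}$. This trades two edges of length $|a|$ for two of length $|t|$.
\end{itemize}
Neither move changes the parity of any count.

\begin{thm}\label{th:few}
A spread list with fewer than $p/\lambda$ distinct lengths is realizable.
\end{thm}

\begin{proof}
Steps 1 to 5 build a cycle and a short tail that contain the rare terms, a supply of hosts, and switches for adjusting multiplicities. Step 6 covers all other vertices by cycles, and Step 7 puts the pieces together. A {\em domino} will be a designated edge with length in $S_0$.

\medskip\noindent{\em Step 1: packets and the tail.}
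Put $j=\lceil\ell\rceil$. Since $\binom{2j}{j}>p$, among any $2j$ terms there are two different $j$-subsets with the same sum in $G$. Their symmetric difference is a {\em packet}: an even number of terms, at most $2j$, that can be signed to have sum zero. Remove packets from the rare terms until those left are $b_1,\ldots,b_{2i}$ with $0\leq i<j$.

The {\em tail} starts at $0$ and has steps $b_1,a_1,\ldots,b_{2i},a_{2i}$, where $a_{i+h}=a_h$. Its $a$-steps are dominoes. If it ends at $v$, let $d_0=\{v+a,v+2a\}$ be one more domino. Choose $a_1,\ldots,a_i,a$ independently from $\mu_0$. The sum or difference of two of the vertices is either a nonzero constant or depends on one of these variables, so it vanishes with probability at most $\theta$. We may therefore assume that the vertices other than $0$, and their negatives, are nonzero and all distinct.

\medskip\noindent{\em Step 2: ports.}
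Independently for each pair $\{x,-x\}$, put $x$ in $R$ with probability $\rho$, put $-x$ in $R$ with probability $\rho$, and otherwise put neither. Delete from $R$ the vertices of Step 1 and their negatives. Whp, for $\pi\in\{\mu,\mu_0\}$ and distinct $y_1,\ldots,y_h$ with $h\leq3$,
\begin{equation}\label{eq:R}
\pi\{s:y_1+s,\ldots,y_h+s\in R\}=\rho^h\pm\alpha^2.
\end{equation}
Apply Lemma~\ref{lem:round} to the weighting $\mu_0/\rho$ on the edges inside $R$. It gives a sparse matching $M_R$, with vertex set $R'$, such that $R\setminus R'$ has load $O(\alpha)$ and
\begin{equation}\label{eq:MR}
\nu_2*M_R=\rho\mu_0+O(\beta)\mu.
\end{equation}
The vertices of $R'$ are {\em ports}, and the edges of $\pm M_R$ are {\em port edges}. By (\ref{eq:MR}), there are $O(\rho\ell)m_b$ port edges of length $b$.

\medskip\noindent{\em Step 3: packet cycles and switches.}
Choose $\lceil\eta p\rceil$ independent pairs $(b,b')$ of lengths, each coordinate being $b$ with probability $m_b/m$. Discard those with $b=b'$, and regard the rest as arcs from $b$ to $b'$. Write $m(B)=\sum_{b\in B}m_b$. Whp each $b$ is the tail of $O(\eta)m_b$ arcs. Moreover, for every $B\subseteq S$ with $m(B)\leq m/2$,
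\begin{equation}\label{eq:arcs}
\mbox{at least $\eta\,m(B)/4$ arcs leave $B$, and at least as many as this enter $B$.}
\end{equation}
Indeed, the failure probability for $B$ is at most $2\exp(-\eta\,m(B)/16)\leq p^{-20|B|}$.

For each arc we place a {\em switch}: three dominoes $d$, $d+b$, $d+b'$, where $d=\{x,x+a\}$. For each signed packet $b_1,\ldots,b_{2i}$ we place a cycle starting at $x$ with steps $b_1,a_1,\ldots,b_{2i},a_{2i}$, where now $a_{i+h}=-a_h$. Its $a$-steps are dominoes. In such a cycle, the difference of two vertices is either $\pm b_h$ for some $h$ or depends on some $a_h$.

Place these objects in turn, choosing $x$ uniformly and the $a$'s from $\mu_0$. Condition on the new vertices and their negatives being distinct and avoiding $0$, the port edges, and all earlier dominoes and their negatives. Only $O(\eta p)$ vertices are ever used, so this event has probability at least $1/2$. Before conditioning, each domino has a uniform position and a step with law $\mu_0$. So whp the dominoes are sparse and their vertices have load $O(\eta)$.

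Declare the negative of each domino so far to be a domino as well. Let $\Gamma_0$ be the matching formed by all dominoes and port edges.

\medskip\noindent{\em Step 4: a cycle of hosts.}
Let $A$ be the union of $V(\Gamma_0)$ and a random set of density $\sigma=\ell^{-70}$. Whp $A$ is $\sigma$-rich with respect to $\mu_0$ and has load $O(\sigma)$. Also $\mu\{s:y+s,y'+s\in A\}=O(\eta)$ for all $y\neq y'$, since $\sigma^2<\eta$.

Keep each edge inside $A$ with probability $\ell^2\mu_0/\sigma$. By Lemma~\ref{lem:sample}, applied with $\mu_0$ in place of $\mu$, the resulting graph is whp connected. Its degrees are $O(\ell^2)$, and its convolution with $\nu_1$ has expectation $O(\ell^2\eta/\sigma)\mu_0$. So whp it is sparse.

Add $\Gamma_0$ to this graph, double every edge, and take an Euler tour $e_1,\ldots,e_n$. Note that $n$ is even. Let $y_i$ be the vertex visited between $e_i$ and $e_{i+1}$, with indices modulo $n$. Apply Lemma~\ref{lem:shift} to the $e_i$, with $X=V(\Gamma_0)\cup\{0\}$, to get disjoint edges $e_i+t_i$. For (c), prescribe the indices of port edges. By part (b), the paths $(y_i+t_i,\ y_i,\ y_i+t_{i+1})$ form a sparse family. Apply the lemma again to these, adding the edges $\pm(e_i+t_i)$ to $X$, to get translations $t'_i$. Now join $e_i+t_i$ to $e_{i+1}+t_{i+1}$ by the path
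$$y_i+t_i,\quad y_i+t_i+t'_i,\quad y_i+t'_i,\quad y_i+t_{i+1}+t'_i,\quad y_i+t_{i+1}.$$
The result is a sparse cycle $\Sigma$ of even length $5n$, disjoint from $-\Sigma$ and from $V(\Gamma_0)\cup\{0\}$. Each edge of $\Gamma_0$ has its own host on $\Sigma$.

\medskip\noindent{\em Step 5: the first cycle.}
Merge each packet cycle into $\Sigma$ through one of its dominoes. Hang on its host every domino that is not on a packet cycle, on the tail, or the domino $d$ of a switch. Then hang the domino $d$ of each switch on $d+b$. The negative of the host of $d_0$ is a host for $-d_0$ on $-\Sigma$; use it to merge $-\Sigma$ as well.

We obtain one cycle $\Omega$, which contains $d_0$ and the hosts of all port edges. Let $W=V(\Omega)\cup V(\mbox{tail})$. Then $W=-W$ and $0\in W$. Together, $\Omega$ and the tail have $|W|-1$ edges. They use each rare term once and a further $q_b$ edges of length $b$, for $b\in S$.

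Each $q_b$ is even, because $\Sigma$ is paired with $-\Sigma$, the $a$-steps come in pairs, and the moves preserve parity. Sparseness and Lemma~\ref{lem:shift}(b) give $q_b=O(\ell^{-5})m_b$. Also $\sum(m_b-q_b)=p-|W|$.

\medskip\noindent{\em Step 6: a perfect matching of $G\setminus W$.}
Put $X=W\cup R'\cup(-R')$ and $V=G\setminus X$. The edges of $\Gamma_0$ and alternate edges of $\pm\Sigma$ form a sparse perfect matching $\Pi$ of $X\setminus\{0\}$. Thus $e=1_V-\partial\mu_V$ satisfies $\|e\|_\infty=O(\ell^{-60})$ and
$$\nu_1*e=\partial\big(\nu_1*(\mu-\mu_V-\Pi)\big)-\nu_1.$$
Here $\nu_1*(\mu-\mu_V)=O(\ell^{-60})\mu$ and $\nu_1*\Pi=O(\ell^{-5})\mu$. By (\ref{eq:flow}) and Lemma~\ref{lem:smooth}(b),(c), we get $\|e\|_*=O(1/\ell)$. Lemma~\ref{lem:fpm} gives a fractional perfect matching $w_V\leq2\mu$ of $V$ whose total in length $b$ is
\begin{equation}\label{eq:target}
\frac{m_b-q_b}{2}\cdot\frac{|V|}{p-|W|}=\frac{m_b-q_b}{2}+O(\rho)m_b.
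\end{equation}
Round it to a matching $M_V$ by Lemma~\ref{lem:round}. The set $Y=V\setminus V(M_V)$ has load $O(\alpha)$.

Next, match each $y\in Y$ in turn to a port $y+s$, choosing $s$ from $\mu$ conditioned on $y+s$ being an unused port. While the used ports have load at most $\rho/4$, the conditional law of $s$ is at most $2\mu/\rho$. So whp we obtain a matching $M_Y$ whose ports have load $O(\alpha/\rho)$, and, by (\ref{eq:nu}), $\nu_2*M_Y=O(\beta)\mu$.

Let $U$ be the set of ports still unused. It has even size, because $|V|$ and $|R'|$ are even. The set $R\setminus U$ has load $O(\alpha/\rho)$. So (\ref{eq:R}) shows that $U$ is $\rho$-rich, that $\nu_2*(\mu_U/\rho)=(\rho+O(\beta))\mu$, and that
$$e'=1_U-\partial(\mu_U/\rho)\qquad\mbox{satisfies}\qquad\|e'\|_\infty=O(\alpha/\rho^2).$$
The key point is the exact identity $1_U=\partial(M_R-M_Y+w_V-M_V)$. It holds because $\partial(w_V-M_V)=1_Y$. Since also $\partial(\mu_0-\mu)=0$, we have
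$$\nu_2*e'=\partial\Big((\nu_2*M_R-\rho\mu_0)-\nu_2*M_Y+\nu_2*(w_V-M_V)-(\nu_2*\mu_U/\rho-\rho\mu)\Big).$$
Each of the four terms is $O(\beta)\mu$. Lemma~\ref{lem:smooth}(b) gives $\|e'-\nu_2*e'\|_*=O(\beta^{-8}\alpha\rho^{-3})=O(\beta)$. Hence $\|e'\|_*=O(\beta)$.

By Lemma~\ref{lem:correct}, $U$ has a fractional perfect matching $(1+o(1))\mu_U/\rho$. By (\ref{eq:R}), its total in length $b$ is $O(\rho)m_b$. Lemma~\ref{lem:sample} now gives a perfect matching $M_U$ of $U$ with $O(\rho\ell^2)m_b$ edges of length $b$.

Put $M=(-M_R)\cup M_V\cup M_Y\cup M_U$. This is a perfect matching of $G\setminus W$. By (\ref{eq:target}) and the estimates above, it has $(m_b-q_b)/2+O(\rho\ell^2)m_b$ edges of length $b$.

\medskip\noindent{\em Step 7: completing the path.}
The multigraph $M\cup(-M)$ is a union of disjoint cycles, possibly of length two, that cover $G\setminus W$. It uses each length an even number of times. By Lemma~\ref{lem:round}(c), each of its cycles meets $R'\cup(-R')$, and so contains a port edge. Merge each cycle into $\Omega$ through one port edge. By Step 2 and Lemma~\ref{lem:shift}(c), this changes the count of length $b$ by $O(\rho\ell)m_b$.

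We now have the tail and a single cycle through all other vertices. Apart from the rare terms, they use $m_b-2z_b$ edges of length $b$, where the $z_b$ are integers with
$$\sum z_b=0,\qquad|z_b|=O(\rho\ell^2)m_b\leq\eta\,m_b/4.$$
By (\ref{eq:arcs}), for every $B\subseteq S$ at least $\sum_{b\in B}z_b$ arcs enter $B$. The max-flow min-cut theorem gives a set of arcs whose indegree minus outdegree at each $b$ is $z_b$. For each arc $(b,b')$ in this set, remove the domino $d$ of its switch from $d+b$ and hang it on $d+b'$. We still have a single cycle, and every count is now exact.

Finally, delete the edge $d_0=\{v+a,v+2a\}$ and add the edge $\{v,v+a\}$ of the same length. This opens the cycle and joins it to the tail, giving a Hamiltonian path that realizes $L$.
\end{proof}

Theorems~\ref{th:many} and~\ref{th:few} together give our main result.

\begin{thm}\label{th:main}
There is an absolute constant $C$ such that, for every odd prime $p$, Buratti's Conjecture (Conjecture~\ref{conj:buratti}) holds for every list in which no length occurs more than $p/(\log p)^C$ times.
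\end{thm}

\section{Concluding remarks}\label{sec:conclude}

The hypothesis of Theorem~\ref{th:main} fails for very few lists.

\begin{cor}
The proportion of lists of $p-1$ lengths that are not realizable is at most $p\,(3/4)^{p/(\log p)^C}$ for all primes $p\geq7$.
\end{cor}

\begin{proof}
Let $p=2n+1$. There are $\binom{3n-1}{2n}$ lists, and a given length occurs at least $j$ times in $\binom{3n-1-j}{2n-j}$ of them. The ratio is at most $(2n/(3n-1))^j\leq(3/4)^j$. Sum over the $n$ lengths and apply Theorem~\ref{th:main}.
\end{proof}

We have not proved Conjecture~\ref{conj:buratti} in full. Theorem~\ref{th:main} says nothing about lists in which some length occurs more than $p/(\log p)^C$ times, and our value of $C$ is very large. The logarithms come mainly from union bounds over vertices and cuts. Replacing these by local arguments might weaken the hypothesis to a bound $\varepsilon p$ on the multiplicities. Lists with a few very common lengths do not supply the randomness we use, and seem better suited to constructions such as those of \cite{AO,OPPS}.

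Primality enters chiefly through the Cauchy--Davenport theorem, in Lemmas~\ref{lem:cut} and~\ref{lem:walk}. For composite orders the lengths may be concentrated in a proper subgroup. The Cayley graph then has small cuts, and an extension of the method would have to take account of the divisor conditions of Horak and Rosa \cite{HR}.

\begin{thebibliography}{99}

\bibitem{AO} O.~A\u{g}{\i}rseven and M.~A.~Ollis, A coprime Buratti--Horak--Rosa conjecture and grid-based linear realizations, arXiv:2412.05750.

\bibitem{AY} N.~Alon and R.~Yuster, On a hypergraph matching problem, {\em Graphs Combin.} {\bf 21} (2005), 377--384.

\bibitem{BBKMM} B.~Bedert, M.~Buci\'c, N.~Kravitz, R.~Montgomery and A.~M\"uyesser, On Graham's rearrangement conjecture over $\mathbb F_2^n$, arXiv:2508.18254.

\bibitem{BK} B.~Bedert and N.~Kravitz, Graham's rearrangement conjecture beyond the rectification barrier, arXiv:2409.07403.

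\bibitem{BH} J.-P.~Bode and H.~Harborth, Directed paths of diagonals within polygons, {\em Discrete Math.} {\bf 299} (2005), 3--10.

\bibitem{CDF} S.~Capparelli and A.~Del Fra, Hamiltonian paths in the complete graph with edge-lengths 1, 2, 3, {\em Electron. J. Combin.} {\bf 17} (2010), R44.

\bibitem{DJ} J.~H.~Dinitz and S.~R.~Janiszewski, On Hamiltonian paths with prescribed edge lengths in the complete graph, {\em Bull. Inst. Combin. Appl.} {\bf 57} (2009), 42--52.

\bibitem{E} J.~Edmonds, Maximum matching and a polyhedron with 0,1-vertices, {\em J. Res. Nat. Bur. Standards} {\bf 69B} (1965), 125--130.

\bibitem{EGJ} S.~Ehard, S.~Glock and F.~Joos, Pseudorandom hypergraph matchings, {\em Combin. Probab. Comput.} {\bf 29} (2020), 868--885.

\bibitem{EH} P.~Erd\H{o}s and H.~Heilbronn, On the addition of residue classes mod $p$, {\em Acta Arith.} {\bf 9} (1964), 149--159.

\bibitem{F} D.~A.~Freedman, On tail probabilities for martingales, {\em Ann. Probab.} {\bf 3} (1975), 100--118.

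\bibitem{GKK} A.~Goel, M.~Kapralov and S.~Khanna, Perfect matchings via uniform sampling in regular bipartite graphs, {\em ACM Trans. Algorithms} {\bf 6} (2010), Article 27.

\bibitem{HOS} J.~Hicks, M.~A.~Ollis and J.~R.~Schmitt, Distinct partial sums in cyclic groups: polynomial method and constructive approaches, {\em J. Combin. Des.} {\bf 27} (2019), 369--385.

\bibitem{HR} P.~Horak and A.~Rosa, On a problem of Marco Buratti, {\em Electron. J. Combin.} {\bf 16} (2009), R20.

\bibitem{KS} D.~R.~Karger and C.~Stein, A new approach to the minimum cut problem, {\em J. ACM} {\bf 43} (1996), 601--640.

\bibitem{KW} P.~Kuang and Y.~Wang, Graham's rearrangement conjecture in finite abelian groups, arXiv:2610.34424.

\bibitem{McD} C.~McDiarmid, Concentration, in {\em Probabilistic Methods for Algorithmic Discrete Mathematics}, Springer, 1998, 195--248.

\bibitem{MP} B.~D.~McKay and T.~Peters, Paths through equally spaced points on a circle, arXiv:2205.06004.

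\bibitem{Mo} R.~Montgomery, Spanning trees in random graphs, {\em Adv. Math.} {\bf 356} (2019), 106793.

\bibitem{MuP} A.~M\"uyesser and A.~Pokrovskiy, A random Hall--Paige conjecture, {\em Invent. Math.} {\bf 240} (2025), 779--867.

\bibitem{NTV} H.~H.~Nguyen, T.~Tran and V.~H.~Vu, Anti-concentration and Graham's rearrangement problem in finite abelian groups, arXiv:2610.40712.

\bibitem{OPPS} M.~A.~Ollis, A.~Pasotti, M.~A.~Pellegrini and J.~R.~Schmitt, New methods to attack the Buratti--Horak--Rosa conjecture, {\em Discrete Math.} {\bf 344} (2021), 112486.

\bibitem{PP} A.~Pasotti and M.~A.~Pellegrini, A new result on the problem of Buratti, Horak and Rosa, {\em Discrete Math.} {\bf 319} (2014), 1--14.

\bibitem{PS} H.~T.~Pham and L.~Sauermann, On Graham's rearrangement conjecture, arXiv:2602.15797.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, {\em Combin. Probab. Comput.} {\bf 15} (2006), 229--251.

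\end{thebibliography}

\end{document}
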